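# Local asymptotic normality for stationary Gaussian models: sharp integrability conditions and triangular arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Gamboa, Lacaux and Loubes proved local asymptotic normality (LAN) for stationary Gaussian sequences whose spectral density is smooth apart from a power singularity at the origin. We prove LAN with no regularity in frequency, for vector-valued fields on $\mathbb Z^d$. For each weighted Orlicz notion of differentiability, we determine exactly the scalar spectral densities at which every differentiable model is LAN. We also show that all exponential families through $f$ are LAN if and only if $\log f\in L^2$. For triangular arrays, we prove a trace approximation whose error bound does not depend on the sample size. It extends the LAN theorem of Chong and Mies and settles two questions they left open.

## 1. Introduction

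### Known results

LAN for stationary Gaussian sequences is classical under regularity assumptions [9, 10]. Further sufficient conditions are due to Ginovyan [12], Bakirov [1], who allows spectral zeros, and Solev and Zerbet [15], who work in continuous time.

Cohen, Gamboa, Lacaux and Loubes [8] treat scalar densities behaving like $|x|^{-\alpha(\theta)}$ with $\alpha(\theta)<1$, for which the score is unbounded. They assume three derivatives in $\theta$, differentiability in $x\ne0$, and power bounds on derivatives. The strongest general extensions I know are the following.

* Takabatake, Yu and Zhang [17] add an unknown mean, under assumptions of the same kind.
* Chong and Mies [7] treat triangular arrays with polynomially decaying rates, again under power bounds. They also repair a Toeplitz lemma underlying [8], which is not used here.

Particular arrays are studied in [4, 5, 14].

Chong and Mies obtain LAN for the fractional Ornstein–Uhlenbeck process with mesh $\Delta$ and horizon of order $\Delta^{-\beta}$, provided $1+\beta/4-5H+2H^2>0$. They obtain it for the autoregression with coefficient $1-\kappa\Delta$, provided $1/\Delta=O(n^{\alpha})$ with $\alpha<1/5$. They leave open whether these restrictions are needed.

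### What is new

1. Theorems 1 and 2 give LAN with unbounded scores for merely measurable, matrix-valued spectral densities in any dimension. In the scalar case their integrability conditions are necessary and sufficient for all models of the stated class to be LAN. Theorem 1 contains the theorem of [8], including its almost sure uniform remainder.
2. Theorem 3 bounds the difference between the exact Fisher information and Whittle's approximation, uniformly in the sample size.
3. Theorem 4 contains the LAN assertion of [7] (for nonzero information) and allows arbitrarily slow rates. Corollary 5 removes both restrictions above.

All the LAN results also allow an unknown linear regression mean (Remark 7). The inclusions are verified in Section 7. I do not claim to subsume [1, 12, 15], nor novelty for bounded scores or for the case $\Phi(s)=s^2$ of Theorem 1(a).

## 2. Results

An integral written without a differential is taken against normalized Lebesgue measure on $\mathbb T^d=[-\pi,\pi]^d$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $t\cdot S=\sum_i t_iS_i$.

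Consider laws $P_{n,t}$, $t\in\mathbb R^m$, defined on each ball for large $n$. They are **LAN with information $J$** if
$$\log\frac{dP_{n,t}}{dP_{n,0}}=t\cdot Z_n-\tfrac12t^\top Jt+\psi_n(t),$$
where, under $P_{n,0}$, $Z_n\Rightarrow\mathcal N(0,J)$ and $\psi_n(t_n)\to0$ in probability for every bounded sequence $t_n$. The remainder is **uniform** if $\sup_{|t|\le R}|\psi_n(t)|\to0$ in probability for every $R$.

### 2.1 A fixed family of spectral densities

A *symbol* is a measurable function $g$ from $\mathbb T^d$ to the Hermitian $q\times q$ matrices with $g(-x)=\overline{g(x)}$. Its pointwise operator norm is denoted by $|g|$. Even real functions are identified with multiples of the identity. A *spectral density* is an integrable symbol that is positive definite almost everywhere.

We observe a centered stationary Gaussian field with values in $\mathbb R^q$ and spectral density $f_\theta$ on a finite set $\Lambda_n\subset\mathbb Z^d$. Put $N=|\Lambda_n|$. We assume only that $|\Lambda_n\setminus(\Lambda_n+k)|=o(N)$ for every $k\in\mathbb Z^d$. The covariance matrix of the sample is $T(f_\theta)$, where
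$$T(g)=\Big(\int e^{i(k-j)\cdot x}g(x)\Big)_{j,k\in\Lambda_n}.$$

The true parameter is $\theta=0$, and $P_{n,t}$ is the law at $\theta=t/\sqrt N$. Put
$$f=f_0,\qquad \overline f=\operatorname{tr}f,\qquad \underline f=\lambda_{\min}(f),\qquad u_\theta=f^{-1/2}f_\theta f^{-1/2}-I.$$
For $q=1$ this means $\overline f=\underline f=f$ and $u_\theta=f_\theta/f-1$.

A *Young function* is a convex, left-continuous $\Phi:[0,\infty)\to[0,\infty]$ that is finite near $0$ and vanishes exactly at $0$. Consider two conditions.

**(D)** There are symbols $h_1,\dots,h_m$ and $c>0$ such that $\int\overline f\,\Phi(c|h_i|)<\infty$ and, with $r_\theta=u_\theta-\theta\cdot h$,
$$\int\overline f\,\Phi\big(c|r_\theta|/|\theta|\big)\to0\qquad(\theta\to0).$$

**(E)** Every even $v\ge0$ with $\int\underline f\,\Phi(v)<\infty$ satisfies $\int v^2<\infty$.

For $\Phi(s)=s^p$, condition (D) is differentiability of $\theta\mapsto u_\theta$ in $L^p(\overline f)$ at the single point $0$. Section 4 shows that (E) takes the following forms.

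| $\Phi(s)$ | (E) is equivalent to |
|---|---|
| $s^2$ | $1/\underline f$ is essentially bounded |
| $s^p$, $p>2$ | $\int\underline f^{-2/(p-2)}<\infty$ |
| $e^s-1$ | $\log\underline f\in L^2$ |
| $s^2$ on $[0,1]$, $\infty$ beyond | no condition |

**Theorem 1.**

(a) Under (D) and (E), the model is LAN with $J_{ij}=\frac12\int\operatorname{tr}(h_ih_j)$.

(b) If also $\int\overline f\,\Phi(c|u_\theta-u_{\theta'}|/|\theta-\theta'|)$ is bounded for distinct $\theta,\theta'$ near $0$, the remainder is uniform.

(c) Let $N\ge n$, let $\int\underline f^{-a}<\infty$ for some $a>0$, and let $p>2+2/a$. Suppose that $\theta\mapsto u_\theta$ is Lipschitz into $L^p(\overline f)$ near $0$, and that $\|r_\theta\|_{L^p(\overline f)}=O(|\theta|^{1+\gamma})$ for some $\gamma>0$. Then LAN holds, and $\sup_{|t|\le R}|\psi_n(t)|\to0$ almost surely for every $R$.

(d) Conversely, let $q=1$ and suppose that (E) fails. Then some one-parameter family with $f_0=f$ satisfies (D) and has $P_{n,1}$ and $P_{n,0}$ asymptotically singular. In particular, it is not LAN.

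For densities with very deep zeros it is better to differentiate the logarithm.

**Theorem 2.** Suppose that $\log\underline f\in L^2$, and put $L_\theta=\log(I+u_\theta)$. Assume that $(L_\theta-\theta\cdot h)/|\theta|\to0$ in measure for some symbols $h_i$, and that for some $\varepsilon>0$,
$$\limsup_{\theta\to0}\int\overline f\,e^{\varepsilon|L_\theta|/|\theta|}<\infty.$$
Then the model is LAN with $J_{ij}=\frac12\int\operatorname{tr}(h_ih_j)$.

Moreover, for a scalar spectral density $f$ the following are equivalent:

* $\log f\in L^2$;
* every family $f_\theta=fe^{\theta\cdot h}$, with $h$ even and measurable and $f_\theta$ integrable for $\theta$ near $0$, is LAN.

### 2.2 Triangular arrays

Now let $d=q=1$ and $\Lambda_n=\{0,\dots,n-1\}$. For an even real function $v$, locally absolutely continuous on $(0,\pi)$, put
$$V(v)=\sum_{j\ge1}\ \operatorname*{ess\,sup}_{2^{-j}\pi<x<2^{1-j}\pi}|xv'(x)|,\qquad \|v\|_*=\|v\|_\infty+V(v).$$
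For vector-valued $v$, sum over the components.

**Theorem 3.** Let $f$ be a spectral density that is positive and locally absolutely continuous on $(0,\pi)$. Suppose that $|xf'(x)|\le2kf(x)$ almost everywhere, for an integer $k\ge1$. Then for every $n$ and every $v$ with $\|v\|_*<\infty$,
$$\Big|\operatorname{tr}\big[(T(f)^{-1}T(fv))^2\big]-n\int v^2\Big|\le2k\|v\|_\infty V(v)+36\pi^2V(v)^2.$$

Let $P_{n,t}=\mathcal N(0,T(f_{n,t}))$. Assume that, for $0<x<\pi$, the spectral densities $f_{n,t}(x)$ are positive and $C^1$ in $t$. Assume also that $f_{n,0}$ and $h_{n,t}=\nabla_t\log f_{n,t}$ are $C^1$ in $x\in(0,\pi)$. Given $b\ge1$, write
$$\tilde v(x)=v(\max(|x|,n^{-b})).$$

**Theorem 4.** Suppose there are $C_0>0$ and $\alpha\in[0,1)$ such that the following hold for every $R>0$ and $b\ge1$.

**(B1)** For large $n$, all $|t|\le R$, $0<x<\pi$ and $1/n\le y<\pi$,
$$f_{n,t}(x)+|\nabla_tf_{n,t}(x)|\le n^{C_0}x^{-\alpha}f_{n,0}(y).$$

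**(B2)**
$$\Big(1+\sup_{n^{-b}\le x<\pi}\frac{|xf_{n,0}'(x)|}{f_{n,0}(x)}\Big)\sup_{|t|\le R}\|\tilde h_{n,t}\|_*^2\to0.$$

**(B3)**
$$\sup_{|t|\le R}n\int_{|x|\ge1/n}|h_{n,t}-h_{n,0}|^2\to0,\qquad \frac n2\int_{|x|\ge1/n}h_{n,0}h_{n,0}^\top\to J.$$

Then the model is LAN with information $J$ and uniform remainder.

**Corollary 5.** Let $\Delta=\Delta_n\to0$ and $\tau=n\Delta\to\infty$, at arbitrary speeds. Let $\kappa_0,\sigma_0>0$ and $\kappa=\kappa_0+t_1/\sqrt\tau$. Both models below are LAN with uniform remainder.

(a) The stationary solution of $dX_s=-\kappa X_s\,ds+\sigma\,dB^H_s$, observed at $\Delta,\dots,n\Delta$, with any $H_0\in(0,1)$ and
$$H=H_0+\frac{t_2}{\sqrt n},\qquad \sigma^2=\sigma_0^2+\frac{2\sigma_0^2t_2\log(1/\Delta)+t_3}{\sqrt n}.$$
Here $J=\operatorname{diag}\big(\frac1{2\kappa_0},\ \frac12\int\ell\ell^\top\big)$, where $c_H=\Gamma(2H+1)\sin\pi H$ and
$$\ell(x)=\Big(\partial_H\log\Big[c_H\sum_{j\in\mathbb Z}|x+2\pi j|^{-1-2H}\Big]_{H=H_0},\ \sigma_0^{-2}\Big)^\top.$$

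(b) The stationary autoregression $X_j=(1-\kappa\Delta)X_{j-1}+\sigma\epsilon_j$ with standard Gaussian innovations, observed at $n$ consecutive times, with $\sigma^2=\sigma_0^2+t_2/\sqrt n$. Here $J=\operatorname{diag}\big(\frac1{2\kappa_0},\frac1{2\sigma_0^4}\big)$.

## 3. Reduction to matrix estimates

The following is a version of the standard expansion of Gaussian likelihoods.

**Lemma 6.** Let $P_{n,t}=\mathcal N(0,\Sigma_n(t))$. Choose square matrices $W_n$ with $W_n\Sigma_n(0)W_n^\top=I$, and put $B_n(t)=W_n\Sigma_n(t)W_n^\top-I$. Suppose that symmetric matrices $S_{n,i}$ satisfy $\frac12\operatorname{tr}(S_{n,i}S_{n,j})\to J_{ij}$ and, for every $R$,
$$\varepsilon_n:=\max_i\|S_{n,i}\|+\sup_{|t|\le R}\|B_n(t)-t\cdot S_n\|_F\to0.$$
Then LAN holds. If also $\|B_n(t)-B_n(t')\|_F\le C_R|t-t'|$ on each ball for large $n$, the remainder is uniform. If moreover $\varepsilon_n=O(n^{-\gamma})$ with $\gamma>0$, it tends to zero uniformly on balls almost surely.

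*Proof.* Let $\xi=W_nX$, which is standard normal under $P_{n,0}$. For symmetric $M$ put $\mathcal Q(M)=\frac12(\xi^\top M\xi-\operatorname{tr}M)$. After diagonalization, $\mathcal Q(M)$ is a weighted sum of independent centered $\chi_1^2$ variables. Its variance is $\frac12\|M\|_F^2$, and $\|\mathcal Q(M)\|_{L^r}\le C_r\|M\|_F$ for $r<\infty$. Lyapunov's theorem and the Cramér–Wold device give
$$Z_n:=(\mathcal Q(S_{n,i}))_i\Rightarrow\mathcal N(0,J).$$

For $|t|\le R$ we have $\|B_n(t)\|=O(\varepsilon_n)$ and $\|B_n(t)\|_F=O(1)$. With $M(t)=I-(I+B_n(t))^{-1}$,
$$\log\frac{dP_{n,t}}{dP_{n,0}}=\mathcal Q(M(t))+\tfrac12\operatorname{tr}\big[M(t)-\log(I+B_n(t))\big].$$
Since $\frac b{1+b}-\log(1+b)=-b^2/2+O(|b|^3)$, the last term is $-\frac12t^\top Jt+o(1)$ uniformly. The random part of the remainder is $Y(t)=\mathcal Q(M(t)-t\cdot S_n)$. As $M=B_n-B_n^2(I+B_n)^{-1}$, we have $\|M(t)-t\cdot S_n\|_F=O(\varepsilon_n)$. This proves LAN.

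Under the Lipschitz condition, the resolvent identity gives
$$\|Y(t)-Y(t')\|_{L^r}\le C\min(\varepsilon_n,|t-t'|)\le C\varepsilon_n^{1/2}|t-t'|^{1/2}.$$
Since $Y(0)=0$, Kolmogorov's continuity estimate yields $\|\sup_{|t|\le R}|Y(t)|\|_{L^r}=O(\varepsilon_n^{1/2})$ for every $r>2m$. This proves uniformity. For the last assertion, take $r\gamma>2$ and apply Borel–Cantelli. ∎

**Remark 7 (unknown mean).** Suppose the mean is $D_n\beta$, where $D_n$ has a fixed number of linearly independent columns. Put
$$\beta=\beta_0+(D_n^\top\Sigma_n(0)^{-1}D_n)^{-1/2}s.$$
Then the conclusions of Lemma 6 hold for $(t,s)$, with information $\operatorname{diag}(J,I)$.

Indeed, after centering and whitening, the mean is $Gs$ with $G^\top G=I$. The log-likelihood ratio gains the terms
$$s^\top G^\top\xi-\tfrac12|s|^2-s^\top G^\top M(t)\xi+O(\varepsilon_n).$$
The process $G^\top M(t)\xi$ satisfies the same moment bounds as $Y$. Finally, let $\Pi=I-GG^\top$. Replacing $S_{n,i}$ by $\Pi S_{n,i}\Pi$ changes it by $O(\varepsilon_n)$ in Frobenius norm and makes $Z_n$ independent of $G^\top\xi$.

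## 4. Proofs of Theorems 1 and 2

Put
$$A(u)=T(f)^{-1/2}\,T(f^{1/2}uf^{1/2})\,T(f)^{-1/2}.$$
We shall apply Lemma 6 with
$$B_n(t)=A(u_{t/\sqrt N}),\qquad S_{n,i}=A(h_i)/\sqrt N,\qquad B_n(t)-t\cdot S_n=A(r_{t/\sqrt N}).\tag{1}$$

For $\zeta=(\zeta_k)_{k\in\Lambda_n}\in\mathbb C^{qN}$, let $p_\zeta(x)=\sum_k\zeta_ke^{ik\cdot x}$. Then $\zeta^*T(g)\zeta=\int p_\zeta^*gp_\zeta$. Hence $U\zeta=f^{1/2}p_{T(f)^{-1/2}\zeta}$ defines an isometry into $L^2(\mathbb T^d;\mathbb C^q)$, and
$$\zeta^*A(u)\zeta=\int(U\zeta)^*u\,(U\zeta).\tag{2}$$
Let $0<y_1\le\dots\le y_{qN}$ be the eigenvalues of $T(f)$, with orthonormal eigenvectors $e_j$.

### 4.1 Three inequalities

Part (iii) below is the main tool. It combines the eigenvalue form of Jensen's inequality (see [2]) with von Neumann's trace inequality.

**Lemma 8.** Let $\int\overline f|u|<\infty$, and let $s_1\ge\dots\ge s_{qN}\ge0$ be the eigenvalues of $A(|u|)$.

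(i) $\|A(u)\|\le s_1$ and $\|A(u)\|_F^2\le\sum_js_j^2$.

(ii) If $\Psi:(0,\infty)\to[0,\infty]$ is a supremum of nonincreasing affine functions, then $\sum_j\Psi(y_j)\le qN\int\Psi(\underline f)$.

(iii) For every Young function $\Phi$,
$$\sum_jy_j\Phi(s_j)\le N\int\overline f\,\Phi(|u|).$$

*Proof.* (i) By (2), both matrices $A(|u|)\pm A(u)$ are positive semidefinite. This gives the first bound. The trace of their product is nonnegative, which gives the second.

(ii) The function $|p_{e_j}|^2$ is a probability density, and $y_j\ge\int\underline f\,|p_{e_j}|^2$. Jensen's inequality gives $\Psi(y_j)\le\int\Psi(\underline f)|p_{e_j}|^2$. Sum over $j$, using $\sum_j|p_{e_j}(x)|^2=qN$.

(iii) Assume the right side is finite. Let $\zeta$ be a unit vector in the span of the top $j$ eigenvectors of $A(|u|)$. By (2) and Jensen's inequality,
$$\zeta^*A(\Phi(|u|))\zeta\ge\Phi(\zeta^*A(|u|)\zeta)\ge\Phi(s_j).$$
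By the min–max principle, the $j$th largest eigenvalue of $A(\Phi(|u|))$ is at least $\Phi(s_j)$. The trace of a product of two Hermitian matrices is at least the sum of the products of their oppositely ordered eigenvalues. Therefore
$$\sum_jy_j\Phi(s_j)\le\operatorname{tr}\big[T(f)A(\Phi(|u|))\big]=\operatorname{tr}T(f\,\Phi(|u|))=N\int\overline f\,\Phi(|u|).\qquad∎$$

### 4.2 The role of condition (E)

Given $\Phi$, define for $y>0$ and $z\ge0$
$$\Psi(y)=\sup_{s\ge0}\{s^2-y\Phi(s)\},\qquad \omega(z)=\inf_{K>0}\Big\{Kz+q\int\Psi(K\underline f)\Big\}.$$
The first assertion below is a case of the classical embedding criterion for Musielak–Orlicz spaces [13].

**Lemma 9.** Condition (E) holds if and only if $\int\Psi(K\underline f)<\infty$ for some $K$. In that case $\omega$ is finite and nondecreasing, and $\omega(z)\to0$ as $z\to0$.

*Proof.* Sufficiency follows from $v^2\le K\underline f\,\Phi(v)+\Psi(K\underline f)$.

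Conversely, suppose $\int\Psi(2^k\underline f)=\infty$ for all $k$. The supremum defining $\Psi$ may be restricted to rationals. Maximize pointwise over a large finite set of rationals containing $0$. By monotone convergence, this produces a bounded even $v_k\ge0$ with
$$v_k^2\ge2^k\underline f\,\Phi(v_k),\qquad \int v_k^2\ge k.$$
Multiplying by the indicator of a centered cube, arrange that $\int v_k^2=k$. Then $v=\sup_kv_k$ satisfies $\int\underline f\,\Phi(v)\le\sum_kk2^{-k}<\infty$ and $\int v^2=\infty$. So (E) fails.

Finally, if $\Psi(y_0)<\infty$, then for $y>y_0$ and $\delta>0$,
$$0\le\Psi(y)\le\max\{\delta^2,\ \Psi(y_0)-(y-y_0)\Phi(\delta)\}.$$
Thus $\Psi(y)\downarrow0$ as $y\to\infty$. Under (E), dominated convergence gives $\int\Psi(K\underline f)\to0$ as $K\to\infty$. The claims about $\omega$ follow. ∎

The table in Section 2 now follows by computing $\Psi$.

* For $\Phi=s^2$, $\Psi$ is $0$ on $[1,\infty)$ and infinite on $(0,1)$.
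* For $\Phi=s^p$ with $p>2$, $\Psi(y)=C_py^{-2/(p-2)}$.
* For $\Phi=e^s-1$, we have $(\log^-y)^2-1\le\Psi(y)\le C+4(\log^-y)^2$. Take $s=\log^-y$ for the lower bound, and split at $s=2\log^-y$ for the upper bound.
* In the last row, $\Psi\le1$.

Now sum the inequalities $\sigma_j^2\le Ky_j\Phi(\sigma_j)+\Psi(Ky_j)$ and use Lemma 8(ii). For any numbers $\sigma_j\ge0$, this gives
$$\sum_jy_j\Phi(\sigma_j)\le Nz\quad\Longrightarrow\quad\sum_j\sigma_j^2\le N\omega(z).\tag{3}$$
Together with Lemma 8(i) and (iii), we obtain, for every finite window,
$$\|A(u)\|_F^2\le N\,\omega\Big(\int\overline f\,\Phi(|u|)\Big).\tag{4}$$
Finiteness of this integral implies $\int\overline f|u|<\infty$, because $\Phi$ grows at least linearly.

### 4.3 Whittle's formula

For bounded $h$ and rectangular windows, the next lemma is part of the known theory of preconditioned Toeplitz matrices [11]. We give a direct proof.

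**Lemma 10.** Suppose either that $h$ is a bounded symbol, or that (E) holds and $\int\overline f\,\Phi(c|h|)<\infty$ for some $c>0$. Then
$$N^{-1}\|A(h)\|_F^2\to\int\operatorname{tr}h^2<\infty,\qquad \|A(h)\|=o(\sqrt N).$$

*Proof.* Let $Q$ be the orthogonal projection of $L^2$ onto the space of all $p_\zeta$, and let $P=UU^*$. Both have rank $qN$. For a square-integrable matrix function $g$, dominated convergence gives
$$\|(I-Q)gQ\|_F^2=\sum_k\|\hat g(k)\|_F^2\ \#\{j\in\Lambda_n:j+k\notin\Lambda_n\}=o(N).\tag{5}$$

The vectors $Ue_j=y_j^{-1/2}f^{1/2}p_{e_j}$ form an orthonormal basis of the range of $P$. So for every $\delta>0$,
$$\tfrac12\|P-Q\|_F^2=\sum_j\|(I-Q)Ue_j\|_{L^2}^2\le\#\{j:y_j<\delta\}+\delta^{-1}\|(I-Q)f^{1/2}Q\|_F^2.$$
The second term is $o(N)$ by (5). By Lemma 8(ii), the first is at most $qN\int(2-\underline f/\delta)_+$, and this integral tends to $0$ with $\delta$. Hence $\|P-Q\|_F=o(\sqrt N)$.

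For bounded $h$ it follows that
$$\|A(h)\|_F=\|PhP\|_F=\|QhQ\|_F+o(\sqrt N).$$
By (5), $\|QhQ\|_F^2=N\int\operatorname{tr}h^2+o(N)$. Also $\|A(h)\|\le\sup|h|$. This proves the bounded case.

In the other case, $|h|\in L^2$ by (E). Put $h^M=h1_{\{|h|\le M\}}$. By (4),
$$\sup_nN^{-1}\|A(h-h^M)\|_F^2\le c^{-2}\,\omega\Big(\int_{|h|>M}\overline f\,\Phi(c|h|)\Big)\to0\qquad(M\to\infty).$$
Both assertions now follow from the bounded case. ∎

**Lemma 11.** Let $q=1$, and let $v\ge0$ be even with $\int v^2=\infty$. If spectral densities $g_n$ satisfy $g_n\ge f(1+v/\sqrt N)$, then $\mathcal N(0,T(g_n))$ and $\mathcal N(0,T(f))$ are asymptotically singular.

*Proof.* Let $b_j\ge0$ be the eigenvalues of $A(g_n/f-1)$. This matrix dominates $A(v\wedge M)/\sqrt N$. For $N\ge M^2$, monotonicity of eigenvalues and Lemma 10 give
$$\sum_j\min(1,b_j^2)\ge N^{-1}\|A(v\wedge M)\|_F^2\to\int(v\wedge M)^2.$$
Since $M$ is arbitrary, the left side tends to infinity. The Hellinger affinity of the two laws is
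$$\prod_j\frac{(1+b_j)^{1/4}}{(1+b_j/2)^{1/2}}\le\exp\Big(-c\sum_j\min(1,b_j^2)\Big)$$
for an absolute constant $c>0$, so it tends to $0$. ∎

### 4.4 Proof of Theorem 1

(a) The symbols $h$ with $\int\overline f\,\Phi(c|h|)<\infty$ for some $c>0$ form a vector space. Lemma 10 and polarization therefore give the conditions on $S_{n,i}$ in Lemma 6. For $\theta=t/\sqrt N$, inequality (4) gives
$$\|A(r_\theta)\|_F^2\le c^{-2}|t|^2\,\omega\Big(\int\overline f\,\Phi(c|r_\theta|/|\theta|)\Big).$$
This tends to $0$ uniformly for $|t|\le R$. By (1), Lemma 6 applies.

(b) Apply (4) to $c(u_\theta-u_{\theta'})/|\theta-\theta'|$. This gives the Lipschitz condition of Lemma 6.

(c) Take $\Phi(s)=s^p$. Since $2/(p-2)<a$, condition (E) holds, so (a) and (b) apply. By homogeneity, (4) gives $\|A(u)\|_F\le C\sqrt N\|u\|_{L^p(\overline f)}$. Hence $\|A(r_{t/\sqrt N})\|_F=O(N^{-\gamma/2})$ uniformly on balls.

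Lemma 8 also gives $y_1\|A(h_i)\|^p=O(N)$ and $y_1^{-a}=O(N)$. Therefore
$$\|S_{n,i}\|=O\big(N^{(1+1/a)/p-1/2}\big).$$
The exponent is negative, so the last part of Lemma 6 applies.

(d) Choose $v$ violating (E). Put $f_\theta=f(1+\theta v)$ for $\theta\ge0$, and $f_\theta=f/(1+|\theta|v)$ for $\theta<0$. These functions are integrable. With $h=v$, the quotient $|r_\theta|/|\theta|$ is at most $v$ and tends to $0$ pointwise. So (D) holds by dominated convergence, and Lemma 11 gives singularity. ∎

### 4.5 Proof of Theorem 2

Take $\Phi(s)=e^s-1$, for which (E) holds. Fatou's lemma along the coordinate axes gives $\int\overline fe^{\varepsilon|h_i|}<\infty$. Lemma 10 therefore supplies the conditions on $S_{n,i}$. It remains to bound $A(r_\theta)$, where $r_\theta=e^{L_\theta}-I-\theta\cdot h$.

Put $w_\theta=|\theta|^{-1}\log(1+|r_\theta|)$. Then $w_\theta\to0$ in measure. Since $1+|r_\theta|\le e^{|L_\theta|}+|\theta|\sum_i|h_i|$, we also have
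$$w_\theta\le|L_\theta|/|\theta|+\sum_i|h_i|.$$
Let $c=\varepsilon/(2m+2)$. By convexity of the exponential, $e^{cw_\theta}$ is bounded in $L^2(\overline f)$ for small $\theta$. Uniform integrability then gives
$$z_\theta:=\int\overline f\,(e^{cw_\theta}-1)\to0.$$

For $0<|\theta|<c$, the function $s\mapsto(1+s)^{c/|\theta|}-1$ is a Young function. Apply Lemma 8(iii) to this function and to $u=r_\theta$. The result is
$$\sum_jy_j\Phi(\sigma_j)\le Nz_\theta,\qquad \sigma_j=c|\theta|^{-1}\log(1+s_j).$$
For $\theta=t/\sqrt N$, implication (3) gives
$$\sum_j\log^2(1+s_j)\le c^{-2}|t|^2\omega(z_\theta)\to0$$
uniformly on balls. Hence $\sum_js_j^2\to0$ uniformly on balls. Lemmas 8(i) and 6 prove LAN.

For the equivalence, note that an exponential family that is integrable near $0$ satisfies the moment hypothesis, because
$$e^{\varepsilon\sum_i|h_i|}\le\sum_{\eta\in\{\pm1\}^m}e^{\varepsilon\eta\cdot h}.$$
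Conversely, if $\log f\notin L^2$, then $v=\log^-f\notin L^2$, since $f$ is integrable. For $|\theta|<1$ we have $fe^{\theta v}\le\max(f,1)$, so this family is integrable. By Lemma 11 it is not LAN. ∎

## 5. Proof of Theorem 3

Let $\mathcal P_n$ be the space of polynomials of degree less than $n$ in $z=e^{ix}$. For a scalar spectral density $w$, let $P$ be the orthogonal projection of $L^2$ onto $\sqrt w\,\mathcal P_n$, and let $K(x,y)$ be its kernel. For bounded $h$, put
$$\rho_{n,w}(h)=\operatorname{tr}(PhP)=\operatorname{tr}[T(w)^{-1}T(wh)].$$
Let $\nu$ be the measure on $\mathbb T^2$ with density $\frac12|K(x,y)|^2$, and write $\delta g=g(x)-g(y)$. The function $|K|^2$ is symmetric, and its integral in $y$ is $K(x,x)$. Hence, for bounded $g$ and $h$,
$$\operatorname{tr}(P\bar ghP)-\operatorname{tr}(P\bar gPhP)=\iint\overline{\delta g}\,\delta h\,d\nu.\tag{6}$$
In particular, for $w=f$, the trace in Theorem 3 equals
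$$\rho_{n,f}(v^2)-\|\delta v\|_{L^2(\nu)}^2.\tag{7}$$

Identity (6) is the usual covariance formula for orthogonal polynomial ensembles. Step 1 below is in the spirit of Markov's monotonicity theorem for zeros [16, §6.12]. Step 3 is a local version of the variance bounds used in [3].

**Step 1: two comparisons.** Suppose that $w_1/w_0$ and a bounded $h$ are monotone functions of $|x|$ in the same direction. We claim that
$$\rho_{n,w_1}(h)\ge\rho_{n,w_0}(h).\tag{8}$$
For $0<s<1$, put $w_s=(1-s)w_0+sw_1$ and $g=(w_1-w_0)/w_s$. Then $g$ is a bounded increasing function of $w_1/w_0$. The derivative in $s$ of $\operatorname{tr}[T(w_s)^{-1}T(w_sh)]$ is the left side of (6) for the weight $w_s$. It is nonnegative because $\delta g\,\delta h\ge0$. This proves (8).

Next let $n>k$ and $0\le h\le1$. The space $\sqrt w\,(1\pm z)^k\mathcal P_{n-k}$ has codimension $k$ in $\sqrt w\,\mathcal P_n$. Multiplication by a function of modulus one is unitary and commutes with $h$. Therefore
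$$0\le\rho_{n,w}(h)-\rho_{n-k,\,w|1\pm z|^{2k}}(h)\le k.\tag{9}$$

**Step 2: the first term of (7).** On $(0,\pi)$, the function $|1-z|^{2k}/|1+z|^{2k}=\tan^{2k}(x/2)$ has logarithmic derivative $2k/\sin x\ge2k/x$. So $f\tan^{2k}(x/2)$ is nondecreasing and $f\tan^{-2k}(x/2)$ is nonincreasing.

Let $0\le h\le1$ be nondecreasing in $|x|$. Applying (9), (8) and (9) in turn gives
$$\rho_{n,f}(h)\ge\rho_{n-k,\,f|1-z|^{2k}}(h)\ge\rho_{n-k,\,|1+z|^{2k}}(h)\ge\rho_{n,1}(h)-k=n\int h-k.$$
Exchanging $1-z$ and $1+z$ gives the same bound for nonincreasing $h$. Apply these bounds to $h$ and $1-h$. For every $h$ with values in $[0,1]$ that is monotone in $|x|$, we get
$$\Big|\rho_{n,f}(h)-n\int h\Big|\le k.$$
For $n\le k$ this inequality is trivial.

Since $\int_0^\pi|v'(y)|\,dy\le V(v)$, we can write
$$v(x)^2=v(\pi-)^2-\int_0^\pi(v^2)'(y)\,1_{\{|x|<y\}}\,dy.$$
It follows that
$$\Big|\rho_{n,f}(v^2)-n\int v^2\Big|\le2k\|v\|_\infty V(v).\tag{10}$$

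**Step 3: the second term of (7).** For $a>0$, put $g_a=a/(1+a-z)$, so that $|g_a|\le1$. Multiplication by $g_a$ maps the subspace $(1+a-z)\mathcal P_{n-1}$, of codimension one in $\mathcal P_n$, into $\mathcal P_n$. Hence $(I-P)g_aP$ has rank at most one and norm at most one. By (6),
$$\|\delta g_a\|_{L^2(\nu)}^2=\|(I-P)g_aP\|_F^2\le1.$$

Fix $j\ge1$. Let $a=2^{-j}\pi$, let $c_j$ be the $j$th term of $V(v)$, and put
$$v_j(x)=\int_0^{|x|}v'(s)1_{[a,2a]}(s)\,ds.$$
Take $|x|\le|y|\le\pi$ and write $\eta=|y|-|x|$. If $|x|\ge2a$, then $\delta v_j=0$. Otherwise $|\delta v_j|\le c_j\min(1,\eta/a)$, while
$$|\delta g_a|=\frac{a\,|e^{ix}-e^{iy}|}{|1+a-e^{ix}|\,|1+a-e^{iy}|}\ge\frac{2a\eta/\pi}{3a(3a+\eta)}\ge\frac{\min(1,\eta/a)}{6\pi}.$$
So $\|\delta v_j\|_{L^2(\nu)}\le6\pi c_j$. Since $\delta v=\sum_j\delta v_j$, we obtain $\|\delta v\|_{L^2(\nu)}\le6\pi V(v)$. Together with (7) and (10), this proves the theorem. ∎

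## 6. Proofs of Theorem 4 and Corollary 5

### Proof of Theorem 4

Choose $b\ge1$ with $b(1-\alpha)>C_0+1$. We drop the index $n$. All estimates are uniform for $|t|\le R$.

**The truncation is negligible.** Let $\mu=\inf_{1/n\le y<\pi}f_0(y)$, which is positive by (B1). The positive matrix $T(1_{\{|x|<1/n\}})$ has trace $1/\pi$. Hence
$$T(\tilde f_0)\ge\mu\,T(1_{\{|x|\ge1/n\}})\ge\mu(1-1/\pi)I.$$
Put
$$E_t=T(\tilde f_0)^{-1/2}\,T(f_t-\tilde f_t)\,T(\tilde f_0)^{-1/2}.$$
The function $f_t-\tilde f_t$ and its $t$-derivatives vanish for $|x|\ge n^{-b}$. By (B1), they are bounded by $2n^{C_0}\mu|x|^{-\alpha}$. Condition (B1) also justifies differentiation under the integral. Since $\|T(g)\|_F\le n\int|g|$,
$$\|E_t\|_F+\|\partial_iE_t\|_F=O(n^{C_0+1-b(1-\alpha)})=o(1).$$

**The truncated model.** Define $A$ as in Section 4, with $\tilde f_0$ in place of $f$. Let $v$ be a fixed linear combination of components of $\tilde h_t$ and $\tilde h_0$, or the absolute value of one. Theorem 3 and (B2) give
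$$\|A(v)\|_F^2=n\int v^2+o(1)=n\int_{|x|\ge1/n}v^2+o(1),\qquad \|A(v)\|\le\|v\|_\infty=o(1).$$
By (B3) and polarization,
$$\|A(\tilde h_{t,i}-\tilde h_{0,i})\|_F\to0,\qquad \|A(|\tilde h_{t,i}|)\|_F=O(1),\qquad \tfrac12\operatorname{tr}\big[A(\tilde h_{0,i})A(\tilde h_{0,j})\big]\to J_{ij}.$$
Condition (B2) also gives $\|\tilde f_t/\tilde f_0-1\|_\infty\to0$. By Lemma 8(i) and positivity of $A$,
$$\big\|A\big((\tilde f_t/\tilde f_0-1)\tilde h_{t,i}\big)\big\|_F\le\|\tilde f_t/\tilde f_0-1\|_\infty\,\|A(|\tilde h_{t,i}|)\|_F\to0.$$

**Conclusion.** In Lemma 6, take $W=(I+E_0)^{-1/2}T(\tilde f_0)^{-1/2}$. Then
$$\partial_iB(t)=(I+E_0)^{-1/2}\big[A(\tilde h_{t,i}\tilde f_t/\tilde f_0)+\partial_iE_t\big](I+E_0)^{-1/2}.$$
The estimates above show that $\|\partial_iB(t)-A(\tilde h_{0,i})\|_F\to0$ uniformly. Since $B(0)=0$, the hypotheses of Lemma 6 hold with $S_i=\partial_iB(0)$, including the Lipschitz condition. ∎

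### Proof of Corollary 5(a)

The continuous-time process has spectral density $\frac{\sigma^2c_H}{2\pi}|\lambda|^{1-2H}/(\kappa^2+\lambda^2)$ with respect to $d\lambda$ [6]. Put $a=\kappa\Delta$ and $x_j=x+2\pi j$. Sampling gives
$$f_{n,t}=\sigma^2c_H\Delta^{2H}\sum_{j\in\mathbb Z}F_j,\qquad F_j=\frac{|x_j|^{1-2H}}{a^2+x_j^2}.$$
Put
$$p_j=\frac{F_j}{\sum_iF_i},\qquad \chi_j=\frac{a^2}{a^2+x_j^2},\qquad g=\sum_jp_j\chi_j.$$
The three components of $h_{n,t}$ are given by
$$\sqrt\tau\,h_1=-\frac2\kappa g,\qquad \sqrt n\,h_3=\sigma^{-2},$$
$$\sqrt n\,h_2=2\Big(\frac{\sigma_0^2}{\sigma^2}-1\Big)\log\frac1\Delta+\frac{\partial_Hc_H}{c_H}-2\sum_jp_j\log|x_j|.$$
Eventually $\Delta\ge1/n$, so the first term of $\sqrt n\,h_2$ is $O(n^{-1/2}\log^2n)$.

The following estimates are uniform for $|t|\le R$ and $0<x<\pi$. We have $\sum_{j\ne0}F_j\asymp1$ and $\sum_{j\ne0}F_j\log|x_j|=O(1)$. Hence
$$\sum_jp_j\big|\log|x_j|\big|\le C+|\log x|.\tag{11}$$
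Since $x\le|x_j|$, direct computation gives
$$|xF_j'|\le3F_j,\qquad |xp_j'|\le6p_j(1-p_j),\qquad |x\chi_j'|\le2\chi_j(1-\chi_j),\qquad 0\le g\le\chi_0.\tag{12}$$

**(B1).** We have $\Delta^{2H}/\Delta^{2H_0}\to1$, $f_{n,0}\ge c\Delta^{2H_0}$ and $F_0\le Cn^2x^{1-2H}$. With (11), this gives (B1) for $C_0=3$ and any $\alpha$ with $\max(0,2H_0-1)<\alpha<1$.

**(B2).** By (12), the first factor in (B2) is at most $4$. Only $O(\log n)$ dyadic intervals meet $[n^{-b},\pi]$. Thus (11) and (12) give
$$\|\tilde h_2\|_*+\|\tilde h_3\|_*=O(n^{-1/2}\log^2n).$$
For $h_1$, use $\chi_j\le a^2$ for $j\ne0$ to get
$$|xg'|\le8a^2+2\min(x/a,a/x)^2+6\chi_0p_0(1-p_0).$$
The first two terms contribute $O(\Delta^2\log n)$ and $O(1)$ to $V(\tilde g)$. For $x\ge a$, the third is at most $6(a/x)^2$ and contributes $O(1)$.

For $x\le a$, the third term is at most $C\min(F_0,1/F_0)$, and $F_0\asymp x^{1-2H}/a^2$. There are two cases.

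* If $H_0<1/2$, its dyadic sum is bounded by two geometric series and is $O(1)$.
* If $H_0\ge1/2$, then $2H-1\ge-2R/\sqrt n$. So $x^{2H-1}$ is bounded on $[n^{-b},\pi]$, and $1/F_0=O(\Delta^2)$. The contribution is $O(\Delta^2\log n)$.

Since $\log n=\log\tau+\log(1/\Delta)$, we conclude that $V(\tilde g)=O(\log\tau)$. Hence $\|\tilde h_1\|_*=O(\tau^{-1/2}\log\tau)\to0$.

**(B3).** Let $t=t_n$ be any bounded sequence. For fixed $y\ne0$, we have $F_0(\Delta y)\to\infty$ and hence $p_0(\Delta y)\to1$. Using $g\le\chi_0$ and dominated convergence,
$$\sqrt\tau\,h_1(\Delta y)\,1_{\{1/\tau\le|y|\le\pi/\Delta\}}\to-\frac{2\kappa_0}{\kappa_0^2+y^2}\qquad\text{in }L^2(\mathbb R).$$
By (11) and dominated convergence, $\sqrt n\,(h_2,h_3)^\top\to\ell$ in $L^2(\mathbb T)$. These limits do not depend on $t_n$, which proves the first part of (B3). They also give the block $\frac12\int\ell\ell^\top$ and
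$$J_{11}=\frac1{4\pi}\int_{\mathbb R}\frac{4\kappa_0^2}{(\kappa_0^2+y^2)^2}\,dy=\frac1{2\kappa_0}.$$
Finally, $\sqrt n\,h_1$ is bounded in $L^2(\mathbb T)$ and has $L^1$ norm $O(\sqrt\Delta)$. It therefore tends weakly to $0$ in $L^2$, and the cross terms vanish. ∎

### Proof of Corollary 5(b)

Put $a=\kappa\Delta$, $D=a^2+4(1-a)\sin^2(x/2)$ and $\chi=a^2/D$. Then $f_{n,t}=\sigma^2/D$, and
$$\sqrt\tau\,h_1=-\frac2\kappa\chi+\frac{\Delta}{1-a}(1-\chi),\qquad \sqrt n\,h_2=\sigma^{-2}.$$
Condition (B1) holds because $c\le f_{n,t}\le Cn^2$ and $h_{n,t}$ is bounded.

From $|xD'|\le2(D-a^2)$ we get $|xf_{n,0}'|\le2f_{n,0}$ and
$$|x\chi'|\le2\chi(1-\chi)\le C\min(x/a,a/x)^2.$$
So $\|h_{n,t}\|_*=O(\tau^{-1/2})$, and (B2) holds.

The second term of $h_1$ contributes $O(\sqrt\Delta)$ to $\sqrt n\,h_1$, uniformly in $x$. Also $\chi(\Delta y)\to\kappa_0^2/(\kappa_0^2+y^2)$, with the bound $C/(1+y^2)$ for $|y|\le\pi/\Delta$. Condition (B3) follows as in part (a). ∎

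## 7. Comparisons and examples

**Theorem 1 contains the theorem of [8].** Translate the true parameter to $0$. Among the hypotheses of [8] are a continuous exponent $\alpha(\theta)<1$ and, for every $\delta>0$, the locally uniform bounds
$$f_\theta(x)\ge c_\delta|x|^{-\alpha(\theta)+\delta},\qquad |\partial_\theta^\beta f_\theta(x)|\le C_\delta|x|^{-\alpha(\theta)-\delta}\quad(|\beta|\le2).$$
These alone suffice. Choose $a>0$ with $\int f^{-a}<\infty$, and then $p>2+2/a$. For any $\delta>0$ we have $|\partial_\theta^\beta u_\theta|\le C|x|^{-\delta}$ for $\theta$ in a small enough ball. For small $\delta$, this majorant lies in $L^p(f)$. Taylor's formula then gives the hypotheses of Theorem 1(c).

Thus the assumptions of [8] on continuity and derivatives in frequency, on third derivatives, and on the case $\alpha\le-1$ can all be deleted.

**Theorem 4 contains the LAN assertion of [7].** In the notation of [7], put $f_{n,t}=f_n^{\theta_0+R_nt}$, and assume $J\ne0$. Their Assumption 1 includes $\|R_n\|\le n^{-\epsilon}$ for large $n$. Multiply the bounds on $\partial_\beta f_n^\theta$ and $1/f_n^\theta$ in their Assumption 2 or 2E. For every $\eta>0$, $|\beta|\le1$ and $\theta$ near $\theta_0$, this gives
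$$|\partial_\beta f_n^\theta|+|x\,\partial_x\partial_\beta f_n^\theta|\le Kn^\eta|x|^{-\eta}f_n^\theta.$$

This bound implies (B2). It also shows that $\{|x|<1/n\}$ contributes $o(1)$ to the information and, since $J\ne0$, that $\|R_n\|\ge1/n$ eventually. Multiplying the same bounds at two different frequencies gives (B1), using their starred indices in the case of Assumption 2E. Their condition (2.1) gives the limit $J$. Their condition (2.2), with the displayed bound, gives
$$n\int|\nabla_th_{n,t}|^2=O(n^{3\eta}\|R_n\|^2)\to0$$
for small $\eta$, which completes (B3).

**Models without power bounds at the origin.** Theorem 2 covers every product $\prod_i|g_i(x)|^{\alpha_i+\theta_i}$ of even measurable factors on $\mathbb T^d$, provided it is integrable for $\theta$ near $0$ and its logarithm at $\theta=0$ lies in $L^2$. This includes seasonal poles at known frequencies and singularities along curves.

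Essential zeros are also allowed. By Theorem 2 and Lemma 11, the family $f_\theta(x)=\exp\big(-(1+\theta)|x|^{-\beta}\big)$, with $\beta>0$, is LAN at rate $N^{-1/2}$ exactly when $\beta<d/2$.

**The weight in (D) cannot be dropped.** Let $d=q=1$. For large $k$, choose a symmetric set $E_k\subset\{4^{-k}/2\le|x|\le4^{-k}\}$ of normalized measure $e^{-k^2}$. Put
$$f=1+\sum_k4^{-k}e^{k^2}1_{E_k},\qquad v=\sum_kk2^k1_{E_k}.$$
Both $f$ and $fv$ are integrable. Define $f_\theta$ as in the proof of Theorem 1(d). Then $f\ge1$, Whittle's information $\frac12\int v^2$ is finite, and $u_\theta$ is differentiable at $0$ in every unweighted $L^p$ with $p<\infty$.

Nevertheless, LAN fails. The variance of $n^{-1/2}\sum_{j=1}^nX_j$ is the integral of $f_\theta$ against the Fejér kernel. This kernel is at most $\min(n,\pi^2/(nx^2))$, and it is at least $cn$ on $|x|\le1/n$. For $n=4^k$, the variance is therefore bounded at $\theta=0$ and at least $ck$ at $\theta=n^{-1/2}$. The two laws are asymptotically singular along this subsequence.
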